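\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phid{\phi^\dagger}
\def\Rc{\check{R}}
\def\tr{\mathrm{T}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Bra}[1]{\langle\!\langle #1\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{An elementary proof of the Garbali--de Gier--Wheeler generalisation of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbali, de Gier and Wheeler used a bosonic solution of the Yang--Baxter algebra to construct symmetric polynomials $P_\lambda(x_1,\dots,x_n;q,t;u,v)$, which specialise to Macdonald polynomials and to the inhomogeneous functions of Borodin. We give a short proof of the Yang--Baxter relation, the symmetry and both specialisations. The Yang--Baxter relation follows from a telescoping sum and an identity between $2\times2$ matrices. The only outside result that we use is Macdonald's eigenvalue equation.
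\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In \cite{GdGW}, Garbali, de Gier and Wheeler defined a four-parameter family of polynomials $P_\lambda(x_1,\dots,x_n;q,t;u,v)$ as a matrix product. Its building block is an $L$-matrix of arbitrary rank, with entries in an algebra of $t$-bosons. They showed that {\bf 1.} The $L$-matrix satisfies the Yang--Baxter algebra, so that $P_\lambda$ is symmetric; {\bf 2.} Setting $u=v=0$ gives the Macdonald polynomial \cite{Macd}; {\bf 3.} Setting $q=0$ gives a rank-one partition function, which at $u=v=s$ is the symmetric function of Borodin and Petrov \cite{Bor,BP}. These statements are Theorems \ref{thm:rll} and \ref{thm:main} below.

The known proofs of the first two rest on larger theories. In \cite{GdGW} the Yang--Baxter relation is derived from Jimbo's $L$-operator \cite{Jimbo}, by a Drinfeld twist and a homomorphism from the quantum group to oscillators. It can also be extracted from the $R$-matrices of symmetric tensor representations \cite{KMMO,BM}, or obtained by fusing the fundamental $R$-matrix and continuing analytically in the spin \cite[Appendix B]{BW}. For $u=v=0$ there is an induction on the rank \cite{CdGW}, and related bosonic models have been treated by splitting each vertex into monochrome ones \cite{BN}. The Macdonald specialisation is reduced in \cite{GdGW} to the formula of \cite{CdGW}. That formula is proved through Cherednik operators and non-symmetric Macdonald polynomials, following \cite{KT}, and so are its later versions \cite{CMW,BW2}.

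Our aim is to replace this machinery by two short arguments.

{\bf 1.} Up to a factor in one row, the entries in a column of the $L$-matrix are the consecutive differences of a single sequence. Summing them against step functions therefore factorises the weight matrix of two adjacent vertices as $\Psi^{-1}\Lambda\Psi'$. Here $\Lambda$ is diagonal, and $\Psi,\Psi'$ are two values of one matrix of monomials, which intertwines $\Rc$ with its transpose. The Yang--Baxter relation follows in one line. We use no quantum group, fusion or induction on the rank, and we do not assume the Yang--Baxter equation for $\Rc$ itself.

{\bf 2.} The Hall--Littlewood symmetriser sends all the non-symmetric summands of $P_\lambda$ to multiples of one polynomial. At $u=v=0$, both $P_\lambda$ and its image under Macdonald's operator are then multiples of that polynomial. Hence $P_\lambda$ is an eigenfunction, and we never have to compute its eigenvalue.

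Several ingredients have earlier sources. Factorising an $L$-operator through intertwining vectors is a classical idea \cite{BKMS,Has,AHZ}. Our Lemma \ref{lem:psi} is a face--vertex relation without a dynamical parameter. Its closest relative known to us is the relation of Yang and Zhang \cite{YZ} for cyclic two-diagonal intertwiners. Lemma \ref{lem:factor} resembles the local relations for height functions in \cite{BK}. The exchange and cyclic relations, and the normalising constant, come from \cite{CdGW}. The symmetriser and its properties are standard \cite[Chapter III]{Macd}. At $q=0$ we keep the colour-merging idea of \cite{GdGW,FW}, which here is an instance of the same telescoping sum. What we contribute is the route through these ingredients, all of which are proved below in the form needed.

\subsection{Layout of the paper}

Section \ref{se:L} introduces the $L$-matrix and its telescoping form. In Section \ref{se:mp} we define the polynomials, state the main theorem and deduce symmetry from the Yang--Baxter relation. Sections \ref{se:mac} and \ref{se:bp} treat the two specialisations. The Yang--Baxter relation is proved in Section \ref{se:rll}, which depends only on Section \ref{se:L}.

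\subsection{Notation and conventions}

We fix a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$ with $r=\lambda_1\geq1$, and put $\lambda'_c=\#\{p:\lambda_p\geq c\}$. For a composition $\mu$, we write $\mu^+$ for its decreasing rearrangement and $m_i(\mu)$ for the number of its parts equal to $i$. The bracket $[\,\cdot\,]$ around a statement is $1$ if the statement is true and $0$ otherwise, and $a_+=\max(a,0)$. The unit vectors of $\mathbb{Z}^r$ are $e_1,\dots,e_r$, and $e_0=0$. All parameters are indeterminates. Numbered statements of \cite{GdGW} refer to the arXiv version of May 2016.

\section{The $L$-matrix}
\label{se:L}

\subsection{Bosons and the Yang--Baxter algebra}

A $t$-boson is a triple of operators $\phi,\phid,k$ on the Fock space with basis $\{\ket{m}\}_{m\geq0}$. On the dual basis they act by
\begin{align*}
\bra{m}\phi=(1-t^{m+1})\bra{m+1},\qquad
\bra{m}\phid=\bra{m-1},\qquad
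\bra{m}k=t^m\bra{m},
\end{align*}
where $\bra{-1}=0$. Take $r$ commuting families $\phi_i,\phid_i,k_i$, and set $\phi_0=1$ and $K_a=k_a\cdots k_r$, with $K_{r+1}=1$. The $L$-matrix of \cite{GdGW} has its rows and columns indexed by the \emph{colours} $0,\dots,r$. For $i\geq1$ its entries are
\begin{align}
\label{L}
L_{ij}(x)=
\begin{cases}
xK_{i+1}\phid_i\phi_j, & j<i,\\
xK_{i+1}-vK_i, & j=i,\\
vK_{i+1}\phid_i\phi_j, & j>i,
\end{cases}
\qquad\text{and}\qquad
L_{0j}(x)=
\begin{cases}
1-uxK_1, & j=0,\\
(1-uvK_1)\phi_j, & j>0.
\end{cases}
\end{align}
The matrix $\Rc=\Rc(x/y)$ is indexed by ordered pairs of colours, and is block diagonal. Each pair $(i,i)$ forms a block with entry $1$. For $i<j$, the pairs $(i,j),(j,i)$, in this order, form the block
\begin{align}
\label{R}
\mathsf{r}=\begin{pmatrix}1-\beta & t\beta\\ \beta & 1-t\beta\end{pmatrix},
\qquad
\beta=\frac{y-x}{y-tx}.
\end{align}
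Every column of $\Rc$ sums to $1$.

\begin{thm}[{\cite[Theorem 1]{GdGW}}]
\label{thm:rll}
For every rank $r$,
\begin{align}
\label{rll}
\Rc(x/y)\cdot\big(L(x)\otimes L(y)\big)=\big(L(y)\otimes L(x)\big)\cdot\Rc(x/y).
\end{align}
\end{thm}

We postpone the proof to Section \ref{se:rll}.

\begin{remark}
After multiplication by $y-tx$, equation \eqref{rll} is polynomial in all parameters, so they may be specialised freely. It also holds in the abstract algebra in which each family obeys $\phi k=tk\phi$, $k\phid=t\phid k$, $\phid\phi=1-k$ and $\phi\phid=1-tk$. Indeed, for one family that algebra is spanned by the elements $k^a\phi^b$ and $k^a(\phid)^{b+1}$ with $a,b\geq0$, which act independently on the Fock space.
\end{remark}

\subsection{Telescoping form of the entries}

Let $(t;t)_\ell=(1-t)\cdots(1-t^\ell)$. For $m\in\mathbb{Z}^r_{\geq0}$ put $\Bra{m}=\prod_i(t;t)_{m_i}\bra{m_1,\dots,m_r}$, and let $\Bra{m}=0$ if $m$ has a negative entry. For $m\in\mathbb{Z}^r_{\geq0}$ and $i\geq1$ we then have
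\begin{align*}
\Bra{m}\phi_i=\Bra{m+e_i},\qquad \Bra{m}\phid_i=(1-t^{m_i})\Bra{m-e_i}.
\end{align*}
For any $m\in\mathbb{Z}^r$, define $\kappa_a(m)=t^{m_a+\cdots+m_r}$ for $1\leq a\leq r+1$, and $\kappa_0(m)=1/(uv)$. Set
\begin{align}
\label{W}
h_j(a)=v\,\kappa_a(m)\,(x/v)^{[j<a]},
\qquad
W_{ij}(x;m)=h_j(i+1)-h_j(i).
\end{align}
For every colour $j$, the sequence $h_j$ starts at $h_j(0)=1/u$ and ends at $h_j(r+1)=x$.

\begin{lem}
\label{lem:W}
For $m\in\mathbb{Z}^r_{\geq0}$ and all colours $i,j$,
\begin{align*}
\Bra{m}L_{ij}(x)=(-u)^{[i=0]}\,W_{ij}(x;m)\,\Bra{m+e_j-e_i},
\end{align*}
and $W_{ij}(x;m)=0$ if $m+e_j-e_i$ has a negative entry.
\end{lem}

\begin{proof}
According as $j<i$, $j=i$ or $j>i$, the weight $W_{ij}$ equals $x(\kappa_{i+1}-\kappa_i)$, $x\kappa_{i+1}-v\kappa_i$ or $v(\kappa_{i+1}-\kappa_i)$. For $i\geq1$ we have $\kappa_{i+1}-\kappa_i=\kappa_{i+1}(1-t^{m_i})$, which gives the first three cases of \eqref{L} and the vanishing. For $i=0$, multiplication by $-u$ gives the other two cases.
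\end{proof}

\section{Matrix product expression}
\label{se:mp}

\subsection{The polynomials and the main theorem}

Take $r$ commuting copies $L^{(1)},\dots,L^{(r)}$ of the $L$-matrix, which we call \emph{columns}, and define
\begin{align*}
A_i(x)=\big(L^{(1)}(x)\cdots L^{(r)}(x)\big)_{i0},\qquad A(x)=A_0(x)+\cdots+A_r(x).
\end{align*}
The twist is $\mathbb{S}=S^{(1)}\cdots S^{(r)}$, where $S^{(c)}$ multiplies the state $\ket{m_1,\dots,m_r}$ of column $c$ by $\prod_{j>c}q^{(j-c)m_j}$. The linear form $\rho$ acts on family $i$ of column $c$ by
\begin{align*}
\bra{0}\cdot\ket{0}\quad\text{if }i<c,\qquad
\sum_{m\geq0}\bra{m}\cdot\ket{0}\quad\text{if }i=c,\qquad
\Tr\quad\text{if }i>c.
\end{align*}
For $\mu\in\{0,\dots,r\}^n$, let
\begin{align}
\label{f}
f_\mu(x_1,\dots,x_n)=\rho\big(A_{\mu_1}(x_1)\cdots A_{\mu_n}(x_n)\,\mathbb{S}\big).
\end{align}
The polynomials of \cite{GdGW} are
\begin{align}
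\label{P}
P_\lambda(x_1,\dots,x_n;q,t;u,v)=\Omega_\lambda\sum_{\mu^+=\lambda}f_\mu,
\qquad
\Omega_\lambda=\prod_{1\leq c<j\leq r}\big(1-q^{j-c}t^{\lambda'_c-\lambda'_j}\big).
\end{align}
We read the traces as power series in $q$. A diagonal matrix element of a word in one family of bosons is a polynomial in $t^m$, so each trace is a finite combination of geometric series $1/(1-q^{j-c}t^b)$. Thus the coefficients of $f_\mu$ and $P_\lambda$ lie in $\mathbb{Q}(q,t)[u,v]$ and are regular at $q=0$.

The rank-one case of \eqref{L} is
\begin{align*}
\bar{L}(x)=\begin{pmatrix}1-uxk & (1-uvk)\phi\\ x\phid & x-vk\end{pmatrix}.
\end{align*}
Let $\bar{A}(x)$ be the sum of the $(0,0)$ and $(1,0)$ entries of $\bar{L}^{(1)}(x)\cdots\bar{L}^{(r)}(x)$. The Borodin--Petrov polynomial, in the two-parameter form of \cite{GdGW}, is
\begin{align}
\label{F}
F_\lambda(x_1,\dots,x_n;t;u,v)=\bra{m_1(\lambda),\dots,m_r(\lambda)}\bar{A}(x_1)\cdots\bar{A}(x_n)\ket{0,\dots,0}.
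\end{align}
Finally, let $\sigma_p$ exchange the entries $p$ and $p+1$ of a composition or of $(x_1,\dots,x_n)$, and put
\begin{align*}
T_p=t-\frac{tx_p-x_{p+1}}{x_p-x_{p+1}}(1-\sigma_p),\qquad 1\leq p<n.
\end{align*}

\begin{thm}[\cite{GdGW}]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item The polynomial $P_\lambda(x_1,\dots,x_n;q,t;u,v)$ is symmetric in $x_1,\dots,x_n$, and
\begin{align}
\label{exch}
T_pf_\mu=f_{\sigma_p\mu}\quad\text{if }\mu_p>\mu_{p+1},
\qquad
T_pf_\mu=tf_\mu\quad\text{if }\mu_p=\mu_{p+1}.
\end{align}
\item $P_\lambda(x_1,\dots,x_n;q,t;0,0)$ is the Macdonald polynomial $P_\lambda(x_1,\dots,x_n;q,t)$.
\item $P_\lambda(x_1,\dots,x_n;0,t;u,v)=F_\lambda(x_1,\dots,x_n;t;u,v)$.
\end{enumerate}
\end{thm}

\subsection{Conservation of colours}

Expanding the matrix products in \eqref{f} gives a sum over \emph{configurations} $\nu=(\nu^0,\dots,\nu^r)$, where $\nu^c\in\{0,\dots,r\}^n$, $\nu^0=\mu$ and $\nu^r=0$. In the term indexed by $\nu$, column $c$ carries the operator
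\begin{align}
\label{col}
C_c(\nu)=L_{\nu^{c-1}_1\nu^c_1}(x_1)\cdots L_{\nu^{c-1}_n\nu^c_n}(x_n).
\end{align}

\begin{lem}
\label{lem:cons}
If $\nu$ contributes to $f_\mu$, then each $\nu^c$ is a rearrangement of $\mu$ with the parts $\leq c$ replaced by $0$. Moreover, for family $c$ of column $c$, only the term $m=m_c(\mu)$ of $\rho$ contributes.
\end{lem}

\begin{proof}
The operator $C_c(\nu)$ raises the occupation number of family $i$ by $m_i(\nu^{c-1})-m_i(\nu^c)$. The form $\rho$ forces this to vanish unless $i=c$. Since $\nu^0=\mu$ and $\nu^r=0$, the number $m_i(\nu^c)$ equals $m_i(\mu)$ for $c<i$ and $0$ for $c\geq i$. In particular, family $c$ of column $c$ is raised by $m_c(\mu)$.
\end{proof}

Let $\rho_\lambda$ be the form obtained from $\rho$ by keeping only the term $m=m_c(\lambda)$ in each column $c$. By Lemma \ref{lem:cons}, it selects the compositions with $\mu^+=\lambda$. This gives the main formula of \cite{GdGW}:
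\begin{align}
\label{P2}
P_\lambda(x_1,\dots,x_n;q,t;u,v)=\Omega_\lambda\,\rho_\lambda\big(A(x_1)\cdots A(x_n)\,\mathbb{S}\big).
\end{align}

\subsection{Exchange relations and symmetry}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Different columns commute, so \eqref{rll} also holds for $L^{(1)}\cdots L^{(r)}$. Applying it to the basis vector $(0,0)$, which $\Rc$ fixes, we get
\begin{align}
\label{ZF}
\Rc\cdot\big(\mathbb{A}(x)\otimes\mathbb{A}(y)\big)=\mathbb{A}(y)\otimes\mathbb{A}(x),
\qquad \mathbb{A}=(A_0,\dots,A_r)^{\tr}.
\end{align}
The sum of all components of \eqref{ZF} is $A(x)A(y)=A(y)A(x)$, so \eqref{P2} is symmetric. The component $(i,i)$ is $A_i(x)A_i(y)=A_i(y)A_i(x)$. For $i<j$, the component $(j,i)$ rearranges to
\begin{align*}
A_i(x)A_j(y)=tA_j(x)A_i(y)-\frac{tx-y}{x-y}\big(A_j(x)A_i(y)-A_j(y)A_i(x)\big).
\end{align*}
Inserting these two relations in \eqref{f} yields \eqref{exch}.
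\end{proof}

\section{Specialisation to Macdonald polynomials}
\label{se:mac}

Throughout this section $u=v=0$, and $P$ denotes the polynomial \eqref{P}. Let $\tau_p$ be the substitution $x_p\mapsto qx_p$, and let
\begin{align*}
D=\sum_{p=1}^n\ \prod_{\ell\neq p}\frac{tx_p-x_\ell}{x_p-x_\ell}\ \tau_p .
\end{align*}
We use the following facts from \cite[VI, (4.7) and (4.15)]{Macd}. The Macdonald polynomials $P_\eta(x_1,\dots,x_n;q,t)$, for partitions $\eta$ with at most $n$ non-zero parts, form a basis of the symmetric polynomials over $\mathbb{Q}(q,t)$. The leading term of $P_\eta$ in lexicographic order is $x^\eta$, and $DP_\eta=\big(\sum_pq^{\eta_p}t^{n-p}\big)P_\eta$. These eigenvalues are distinct. It is therefore enough to show that $P$ has leading term $x^\lambda$ and is an eigenfunction of $D$.

\subsection{Leading term and cyclic relation}

By Lemma \ref{lem:cons}, column $c$ uses only entries $L_{ij}$ with $i\in\{0,c,\dots,r\}$ and $j\in\{0,c+1,\dots,r\}$. At $u=v=0$ these are
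\begin{align}
\label{L0}
L_{0j}=\phi_j,\qquad
L_{ij}=xK_{i+1}\phid_i\phi_j\ \ (j<i),\qquad
L_{ii}=xK_{i+1}\ \ (i>0),\qquad
L_{ij}=0\ \ (0<i<j).
\end{align}
They do not involve the families below $c$, and they involve family $c$ only through $\phid_c$. Since $\bra{m}(\phid)^m\ket{0}=1$, we obtain
\begin{align}
\label{f0}
f_\mu=\sum_\nu\ \prod_{c=1}^r\Tr\big(C_c(\nu)S^{(c)}\big).
\end{align}
Here $\nu$ runs over the configurations described in Lemma \ref{lem:cons}. In the $c^{\rm th}$ factor, $\phid_c$ is replaced by $1$ and the trace is over the families $c+1,\dots,r$.

\begin{lem}
\label{lem:lead}
The leading term of $P$ is $x^\lambda$.
\end{lem}

\begin{proof}
By \eqref{L0}, a configuration contributes a multiple of $x^d$, where $d_p=\#\{c:\nu^{c-1}_p\neq0\}$. As $\nu^{c-1}$ has $\lambda'_c$ non-zero entries,
\begin{align*}
d_1+\cdots+d_p\leq\sum_c\min(p,\lambda'_c)=\lambda_1+\cdots+\lambda_p\qquad\text{for all }p.
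\end{align*}
So $d\leq\lambda$ lexicographically, with equality exactly when the non-zero entries of each $\nu^{c-1}$ are its first $\lambda'_c$ entries.

For a contributing configuration of this kind, we claim that $\nu^c_p=\lambda_p[\lambda_p>c]$. This holds for $c=r$. Assume it for some $c\geq1$, and let $p\leq\lambda'_c$. If $\lambda_p>c$, then $\nu^{c-1}_p\geq\lambda_p$ by the last case of \eqref{L0}. If $\lambda_p=c$, the same inequality holds by Lemma \ref{lem:cons}. The two sides have the same sum over $p\leq\lambda'_c$, so they are equal. The claim follows by descending induction.

For this unique configuration, $C_c(\nu)=\prod_{p\leq\lambda'_c}x_pK_{\lambda_p+1}$. The exponent of $k_j$ in this product is $\lambda'_c-\lambda'_j$ for $j>c$. Its twisted trace is therefore $\prod_{p\leq\lambda'_c}x_p\prod_{j>c}(1-q^{j-c}t^{\lambda'_c-\lambda'_j})^{-1}$, and the product over $c$ is $x^\lambda/\Omega_\lambda$.
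\end{proof}

\begin{lem}
\label{lem:cyc}
We have $f_{\mu_n,\mu_1,\dots,\mu_{n-1}}(qx_n,x_1,\dots,x_{n-1})=q^{\mu_n}f_\mu(x_1,\dots,x_n)$.
\end{lem}

\begin{proof}
Each entry \eqref{L0} is homogeneous of degree $[i>0]$ in $x$. Moving $S^{(c)}$ past it from left to right produces $q^{(i-c)_+-(j-c)_+}$. Since $i=0$ or $i\geq c$, this gives
\begin{align*}
S^{(c)}L_{ij}(qx)=q^{(i-c+1)_+-(j-c)_+}L_{ij}(x)S^{(c)}.
\end{align*}
Expand the left side of the lemma by \eqref{f0}. In each trace, move the first factor cyclically to the end, and then past $S^{(c)}$. We obtain the terms of $f_\mu$, each multiplied by $q$ to the power
\begin{align*}
\sum_{c=1}^r\Big(\big(\nu^{c-1}_n-(c-1)\big)_+-\big(\nu^c_n-c\big)_+\Big)=\mu_n. &\qedhere
\end{align*}
\end{proof}

\subsection{The eigenvalue equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Define the symmetriser
\begin{align*}
\mathcal{H}g=\sum_{w\in\mathfrak{S}_n}w(g\Delta),\qquad
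\Delta=\prod_{p<\ell}\frac{x_p-tx_\ell}{x_p-x_\ell}.
\end{align*}
The product $\Delta\cdot(T_p-t)g$ changes sign under $\sigma_p$, because $(tx_p-x_{p+1})(x_p-tx_{p+1})$ is symmetric. Hence $\mathcal{H}T_p=t\mathcal{H}$. Every rearrangement $\mu$ of $\lambda$ is reached from $\lambda$ by repeatedly swapping adjacent, strictly decreasing parts. So by \eqref{exch},
\begin{align}
\label{line}
\mathcal{H}f_\mu\in\mathbb{Q}(t)\cdot\mathcal{H}f_\lambda\qquad\text{whenever }\mu^+=\lambda.
\end{align}

Next, $\gamma_n=\mathcal{H}1$ does not depend on $x$, since it is an alternating polynomial divided by the Vandermonde determinant, which has the same degree. It is non-zero, since it equals $n!$ at $t=1$. As $P$ is symmetric,
\begin{align*}
\mathcal{H}P=\gamma_nP,\qquad \mathcal{H}\tau_nP=\gamma_{n-1}DP.
\end{align*}
To get the second equation, sum first over $\mathfrak{S}_{n-1}$. This subgroup fixes both $\tau_nP$ and the factor $\prod_{\ell<n}(tx_n-x_\ell)/(x_n-x_\ell)$ of $\Delta$, and the remaining sum over cosets is $D$.

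By symmetry and Lemma \ref{lem:cyc},
\begin{align*}
\tau_nP=P(qx_n,x_1,\dots,x_{n-1})=\Omega_\lambda\sum_{\mu^+=\lambda}q^{\mu_n}f_\mu .
\end{align*}
Thus \eqref{line} shows that $P$ and $DP$ both lie in $\mathbb{Q}(q,t)\cdot\mathcal{H}f_\lambda$. By Lemma \ref{lem:lead}, $P$ is non-zero with leading term $x^\lambda$. It is therefore an eigenfunction of $D$, and equals the Macdonald polynomial.
\end{proof}

\section{Specialisation to Borodin--Petrov rational symmetric functions}
\label{se:bp}

At $q=0$ we have $\Omega_\lambda=1$, and $S^{(c)}$ projects each traced family onto its vacuum. Hence \eqref{P2} becomes the sum, over all configurations $\nu$ with $\nu^r=0$ and $\nu^0$ arbitrary, of
\begin{align*}
\wt(\nu)=\prod_{c=1}^r\bra{m_c(\lambda)e_c}C_c(\nu)\ket{0}.
\end{align*}
In the same way, \eqref{F} is the sum over \emph{uncoloured} configurations $\epsilon=(\epsilon^0,\dots,\epsilon^r)$, with $\epsilon^c\in\{0,1\}^n$ and $\epsilon^r=0$, of
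\begin{align*}
\overline{\wt}(\epsilon)=\prod_{c=1}^r\bra{m_c(\lambda)}\bar{C}_c(\epsilon)\ket{0},
\end{align*}
where $\bar{C}_c$ is \eqref{col} with $\bar{L}$ in place of $L$. Write $\bar{\imath}=\min(i,1)$ for a colour $i$, and apply this entrywise to configurations. Theorem \ref{thm:main}(3) follows by summing the next statement over $\epsilon$.

\begin{prop}[{\cite[Proposition 3]{GdGW}}]
\label{prop:merge}
For every uncoloured configuration $\epsilon$, we have $\sum_{\bar{\nu}=\epsilon}\wt(\nu)=\overline{\wt}(\epsilon)$.
\end{prop}

\begin{proof}
Let $|m|=m_1+\cdots+m_r$, and let $\pi$ be the linear map $\Bra{m}\mapsto\Bra{\,|m|\,}$ to the dual Fock space of one boson. Like the other operators, it acts on the right. By \eqref{W},
\begin{align*}
W_{0j}=h_j(1)-1/u,\qquad \sum_{i=1}^rW_{ij}=x-h_j(1).
\end{align*}
The value $h_j(1)$ depends only on $|m|$ and $\bar{\jmath}$. So Lemma \ref{lem:W}, used in rank $r$ and in rank one, gives
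\begin{align}
\label{merge}
\sum_{i:\ \bar{\imath}=\delta}L_{ij}(x)\,\pi=\pi\,\bar{L}_{\delta\bar{\jmath}}(x),\qquad \delta\in\{0,1\}.
\end{align}
We also have $\pi\ket{0}=\ket{0}$ and $\bra{\ell e_c}\pi=\bra{\ell}$ for all $\ell\geq0$. Moving $\pi$ through column $c$ by \eqref{merge}, we find
\begin{align*}
\sum_{\nu^{c-1}:\ \bar{\nu}^{c-1}=\epsilon^{c-1}}\bra{m_c(\lambda)e_c}C_c(\nu)\ket{0}
=\bra{m_c(\lambda)}\bar{C}_c(\epsilon)\ket{0}
\end{align*}
for any fixed $\nu^c$ with $\bar{\nu}^c=\epsilon^c$. The right side does not depend on the colours in $\nu^c$. We can therefore sum over $\nu^0,\nu^1,\dots,\nu^{r-1}$ in turn, and the result is $\overline{\wt}(\epsilon)$.
\end{proof}

\begin{remark}
In the basis $\Bra{m}$, the entries $\bar{L}_{00},\bar{L}_{01},\bar{L}_{10},\bar{L}_{11}$ have the weights
\begin{align*}
1-uxt^m,\qquad 1-uvt^m,\qquad x(1-t^m),\qquad x-vt^m .
\end{align*}
This is the basis used for the vertex weights in \cite[Section 7]{GdGW}. Passing to it multiplies both sides of Proposition \ref{prop:merge} by $\prod_c(t;t)_{m_c(\lambda)}$. Borodin's weights \cite{Bor} are obtained by putting $u=v=s$, dividing by $1-sx$, and moving the factor $x$ from the third weight to the second. If $\lambda_n\geq1$, then $\epsilon^0=(1,\dots,1)$ in every contributing configuration, so each row has one more vertex of the third kind than of the second. Borodin's function is therefore
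\begin{align*}
\mathsf{F}_{(\lambda_1-1,\dots,\lambda_n-1)}(x_1,\dots,x_n;t;s)
=\frac{\prod_{c=1}^r(t;t)_{m_c(\lambda)}}{\prod_{p=1}^nx_p(1-sx_p)^r}\,P_\lambda(x_1,\dots,x_n;0,t;s,s).
\end{align*}
\end{remark}

\section{Proof of the Yang--Baxter relation}
\label{se:rll}

\subsection{Factorisation of two vertices}

Fix $m\in\mathbb{Z}^r_{\geq0}$. Define two scalar matrices, both indexed by ordered pairs of colours:
\begin{align*}
M(x,y)_{ii',jj'}=W_{ij}(x;m)\,W_{i'j'}(y;m+e_j-e_i),
\qquad
\Psi(x,y)_{ab,ii'}=x^{[i<a]}\,t^{[i\geq b]}\,y^{[i'<b]}.
\end{align*}
By Lemma \ref{lem:W},
\begin{align*}
\Bra{m}L_{ij}(x)L_{i'j'}(y)=M(x,y)_{ii',jj'}\cdot(-u)^{[i=0]+[i'=0]}\Bra{m+e_j+e_{j'}-e_i-e_{i'}}.
\end{align*}
The factor after the dot is unchanged by $i\leftrightarrow i'$ and by $j\leftrightarrow j'$, and $\Rc$ connects a pair only to itself and its reverse. So this factor is common to all terms in any one entry of \eqref{rll}, and it suffices to prove
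\begin{align}
\label{RM}
\Rc\,M(x,y)=M(y,x)\,\Rc .
\end{align}

\begin{lem}
\label{lem:factor}
Let $\Lambda$ be the diagonal matrix with entries $\Lambda_{ab,ab}=v^2(ux-1)(uy-1)\kappa_a(m)\kappa_b(m)$. Then
\begin{align*}
\Psi(ux,uy)\,M(x,y)=\Lambda\,\Psi(x/v,y/v).
\end{align*}
\end{lem}

\begin{proof}
For any $m\in\mathbb{Z}^r$, the definition \eqref{W} gives the telescoping sum
\begin{align}
\label{tel}
\sum_{i=0}^r(ux)^{[i<a]}W_{ij}(x;m)=ux\big(h_j(a)-1/u\big)+\big(x-h_j(a)\big)=(ux-1)\,v\,\kappa_a(m)\,(x/v)^{[j<a]}.
\end{align}
Moreover, for all colours $b$, including $b=0$,
\begin{align*}
t^{[i\geq b]}\kappa_b(m+e_j-e_i)=t^{[j\geq b]}\kappa_b(m).
\end{align*}
In the entry $(ab,jj')$ of $\Psi(ux,uy)M(x,y)$, we first sum over $i'$ by \eqref{tel}. The two equations above turn that entry into
\begin{align*}
(uy-1)\,v\,\kappa_b(m)\,t^{[j\geq b]}\,(y/v)^{[j'<b]}\sum_{i=0}^r(ux)^{[i<a]}W_{ij}(x;m).
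\end{align*}
A second use of \eqref{tel} completes the proof.
\end{proof}

\subsection{A $2\times2$ identity}

\begin{lem}
\label{lem:psi}
We have $\Psi(y,x)\,\Rc=\Rc^{\tr}\,\Psi(x,y)$.
\end{lem}

\begin{proof}
For $a\leq b$ and $i\leq j$, let $X(x,y)$ be the $2\times2$ matrix formed from the rows $ab,ba$ and the columns $ij,ji$ of $\Psi(x,y)$. We must show that
\begin{align}
\label{X}
X(y,x)\,\mathsf{r}=\mathsf{r}^{\tr}X(x,y).
\end{align}
This also covers $i=j$ and $a=b$. In those cases $X$ has equal columns or equal rows, on which $\mathsf{r}$ or $\mathsf{r}^{\tr}$ respectively acts as the identity.

Call a colour low ($\mathsf{l}$) if it is less than $a$, high ($\mathsf{h}$) if it is at least $b$, and middle ($\mathsf{m}$) otherwise. The matrix $X(x,y)$ depends only on the types of $i$ and $j$:
\begin{align*}
\begin{array}{cccccc}
\mathsf{ll} & \mathsf{hh} & \mathsf{lh} & \mathsf{mm} & \mathsf{lm} & \mathsf{mh}\\[3pt]
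\begin{pmatrix}xy&xy\\xy&xy\end{pmatrix}&
\begin{pmatrix}t&t\\t&t\end{pmatrix}&
\begin{pmatrix}x&ty\\x&ty\end{pmatrix}&
\begin{pmatrix}y&y\\tx&tx\end{pmatrix}&
\begin{pmatrix}xy&y\\x&txy\end{pmatrix}&
\begin{pmatrix}1&ty\\tx&t\end{pmatrix}.
\end{array}
\end{align*}
From \eqref{R} we have $(1,1)\,\mathsf{r}=(1,1)$ and $(y,tx)\,\mathsf{r}=(x,ty)$. These two equations and their transposes give \eqref{X} for the first four matrices.

The last two matrices satisfy $X(y,x)=X(x,y)^{\tr}$, so for them \eqref{X} says that $\mathsf{r}^{\tr}X$ is symmetric. Each is a linear combination of $\left(\begin{smallmatrix}1&0\\0&t\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&y\\x&0\end{smallmatrix}\right)$, and
\begin{align*}
\mathsf{r}^{\tr}\begin{pmatrix}1&0\\0&t\end{pmatrix}=\begin{pmatrix}1-\beta&t\beta\\t\beta&t(1-t\beta)\end{pmatrix},
\qquad
\mathsf{r}^{\tr}\begin{pmatrix}0&y\\x&0\end{pmatrix}=\begin{pmatrix}\beta x&(1-\beta)y\\(1-t\beta)x&t\beta y\end{pmatrix}.
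\end{align*}
Both products are symmetric, since $(1-\beta)y=(1-t\beta)x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rll}]
The matrix $\Lambda$ is symmetric in $x$ and $y$. It is constant on each block of $\Rc$, so it commutes with $\Rc^{\tr}$. Since $\Rc$ depends only on $x/y$, Lemma \ref{lem:psi} remains true when both arguments of $\Psi$ are multiplied by $u$ or by $1/v$. Alternating Lemmas \ref{lem:psi} and \ref{lem:factor}, we obtain
\begin{align*}
\Psi(uy,ux)\,\Rc\,M(x,y)
=\Rc^{\tr}\Lambda\,\Psi(x/v,y/v)
=\Lambda\,\Psi(y/v,x/v)\,\Rc
=\Psi(uy,ux)\,M(y,x)\,\Rc .
\end{align*}
The matrix $\Psi(uy,ux)$ is invertible: at $x=y=0$ it is triangular with diagonal entries $1$ and $t$, so its determinant is a non-zero polynomial. Cancelling it gives \eqref{RM}.
\end{proof}

\section{Conclusion}

The results of \cite{GdGW} follow from two elementary observations. The first is that the vertex weights are differences, as in \eqref{W}. Summing them over one vertex merges the colours and gives the Borodin--Petrov specialisation. Summing them over two vertices reduces the Yang--Baxter relation, in every rank, to the identity \eqref{X}. The second is that the symmetriser maps the span of the $f_\mu$ with $\mu^+=\lambda$ to a line. Together with the cyclicity of the trace, this gives the Macdonald specialisation.

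\begin{thebibliography}{99}

\bibitem{AHZ} A. Antonov, K. Hasegawa and A. Zabrodin, \textit{On trigonometric intertwining vectors and non-dynamical $R$-matrix for the Ruijsenaars model}, arXiv:hep-th/9704074.

\bibitem{BKMS} V. V. Bazhanov, R. M. Kashaev, V. V. Mangazeev and Yu. G. Stroganov, \textit{$(Z_N\times)^{n-1}$ generalization of the chiral Potts model}, Comm. Math. Phys. \textbf{138} (1991), 393--408.

\bibitem{Bor} A. Borodin, \textit{On a family of symmetric rational functions}, Adv. Math. \textbf{306} (2017), 973--1018; arXiv:1410.0976.

\bibitem{BP} A. Borodin and L. Petrov, \textit{Higher spin six vertex model and symmetric rational functions}, arXiv:1601.05770.

\bibitem{BW} A. Borodin and M. Wheeler, \textit{Coloured stochastic vertex models and their spectral theory}, arXiv:1808.01866.

\bibitem{BW2} A. Borodin and M. Wheeler, \textit{Nonsymmetric Macdonald polynomials via integrable vertex models}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1904.06804.

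\bibitem{BM} G. Bosnjak and V. V. Mangazeev, \textit{Construction of $R$-matrices for symmetric tensor representations related to $U_q(\widehat{sl_n})$}, J. Phys. A: Math. Theor. \textbf{49} (2016), 495204.

\bibitem{BK} A. Bufetov and S. Korotkikh, \textit{Observables of stochastic colored vertex models and local relation}, arXiv:2011.11426.

\bibitem{BN} D. Bump and S. Naprienko, \textit{Colored bosonic models and matrix coefficients}, arXiv:2211.15850.

\bibitem{CdGW} L. Cantini, J. de Gier and M. Wheeler, \textit{Matrix product formula for Macdonald polynomials}, J. Phys. A: Math. Theor. \textbf{48} (2015), 384001; arXiv:1505.00287.

\bibitem{CMW} S. Corteel, O. Mandelshtam and L. Williams, \textit{From multiline queues to Macdonald polynomials via the exclusion process}, arXiv:1811.01024.

\bibitem{FW} O. Foda and M. Wheeler, \textit{Colour-independent partition functions in coloured vertex models}, Nucl. Phys. B \textbf{871} (2013), 330--361.

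\bibitem{GdGW} A. Garbali, J. de Gier and M. Wheeler, \textit{A new generalisation of Macdonald polynomials}, Comm. Math. Phys. \textbf{352} (2017), 773--804.

\bibitem{Has} K. Hasegawa, \textit{$L$-operator for Belavin's $R$-matrix acting on the space of theta functions}, J. Math. Phys. \textbf{35} (1994), 6158--6171.

\bibitem{Jimbo} M. Jimbo, \textit{A $q$-analogue of $U(gl(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem{KT} M. Kasatani and Y. Takeyama, \textit{The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials}, Funkcial. Ekvac. \textbf{50} (2007), 491--509.

\bibitem{KMMO} A. Kuniba, V. V. Mangazeev, S. Maruyama and M. Okado, \textit{Stochastic $R$ matrix for $U_q(A^{(1)}_n)$}, arXiv:1604.08304.

\bibitem{Macd} I. G. Macdonald, \textit{Symmetric functions and Hall polynomials}, 2nd ed., Clarendon Press, Oxford, 1995.

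\bibitem{YZ} W.-L. Yang and Y.-Z. Zhang, \textit{Non-diagonal solutions of the reflection equation for the trigonometric $A^{(1)}_{n-1}$ vertex model}, arXiv:hep-th/0411160.

\end{thebibliography}

\end{document}
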